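\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[]{Lieb--Thirring inequalities for the indefinite Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-real eigenvalues of $J(-\Delta+V)$, where $J$ takes the
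values $\pm1$ and $V$ is real, satisfy the classical Lieb--Thirring inequalities
in every dimension and for all positive exponents $\gamma$ allowed in the
self-adjoint case. We characterize the sign patterns $J$ for which this is true.
The inequalities come from a multiplicative comparison with the negative
eigenvalues of a self-adjoint operator. For complex potentials they persist away
from the real axis if $\gamma>1$, and a one-dimensional construction shows that
they fail if $\gamma<1$. For a flat interface we also obtain spectral enclosures
for complex potentials in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and main results}
\noindent
The negative eigenvalues $E_j$ of a self-adjoint Schr\"odinger operator
$-\Delta+V$ in $L^2(\R^d)$ obey the Lieb--Thirring inequalities
\begin{equation}\label{LT}
\sum_j|E_j|^\gamma\le L_{\gamma,d}\int_{\R^d}V_-^{\gamma+d/2}\,,
\end{equation}
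where $V_\pm=\max(\pm V,0)$ and
\begin{equation}\label{range}
\gamma\ge\tfrac12\ \text{ if } d=1,\qquad \gamma>0\ \text{ if } d\ge2\,;
\end{equation}
see \cite{FLW}. Much effort has gone into finding out what remains of
\eqref{LT} without self-adjointness, see e.g.\
\cite{AAD,FLLS,DHK,LS,Fr1,Fr3,CF}. For complex $V$ and $\gamma\ge1$, the
inequality holds with $|V|$ on the right for the eigenvalues outside a cone
around the positive half-axis \cite{FLLS}. Without that restriction it fails for
$\gamma>1/2$, even for one eigenvalue \cite{BC}.

Here we study the indefinite operator
\begin{equation}\label{HV}
H_V:=J(-\Delta+V)\quad\text{in }L^2(\R^d),\qquad
J:\R^d\to\{-1,1\}\ \text{measurable},
\end{equation}
which has non-real eigenvalues already for real $V$. The model case is
$J=\sgn x_1$. Two kinds of information are available for real $V$. First,
$H_V$ has at most as many eigenvalues in the upper half-plane $\C^+$ as
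$-\Delta+V$ has negative ones, see \cite{CL,BKT}. This is void when there are
infinitely many, as in Behrndt's accumulation problem \cite{Beh,LeSe}. Second,
there are enclosures for individual eigenvalues, mostly in one dimension
\cite{BPT,BCPQ,BST1,BST2,Phi,BPT2}. For $d=1$, $J=\sgn x$ and complex $V$,
Cuenin and Ibrogimov \cite{CI} found the optimal enclosure for $V\in L^1$,
obtained enclosures for $V\in L^p$, and gave the bound
\begin{equation}\label{CIsum}
\sum_j|\im\la_j|\le C\|V\|_1^2\,.
\end{equation}
They also showed that $|\la|^{p-1/2}\le C\|V\|_p^p$ is false for $p>1$, both for
embedded eigenvalues with real $V$ and for non-real eigenvalues with complex $V$.
We know of no published analogue of \eqref{LT} for $H_V$ with $\gamma>0$.

We show that for real potentials \eqref{LT} survives in its entirety, under a
condition on $J$ which is also necessary. We call $J$ \emph{non-degenerate} if
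there is $\eta>0$ such that
\begin{equation}\label{ND}
\text{every cube $Q$ contains a cube $Q'$ with}\quad
\Bigl|\int_{Q'}J\Bigr|\ge\eta\,|Q|\,.
\end{equation}
All cubes have sides parallel to the axes. Condition \eqref{ND} holds if each
cube contains a cube of comparable size on which $J$ is constant. Thus
$\{J=1\}$ may be a half-space, the epigraph of a Lipschitz function, a bounded
Lipschitz domain or the von Koch snowflake. It fails for an infinite
checkerboard.

Throughout, $\gamma$ satisfies \eqref{range} and
\begin{equation}\label{standing}
V=V_0+U,\qquad 0\le V_0\in L^1_{\rm loc}(\R^d),\qquad
U\in L^{\gamma+d/2}(\R^d;\C)\,.
\end{equation}
For real $V$ we take $V_0=V_+$ and $U=-V_-$. The non-real eigenvalues $\la_j$ of
$H_V$ are repeated according to algebraic multiplicity. Our main result is the
following.

\begin{Theorem}\label{thm:main}
For each $d\ge1$ and each $\gamma$ as in \eqref{range}, the following are
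equivalent.
\begin{enumerate}[\upshape(a)]
\item $J$ is non-degenerate.
\item There is $C$ such that, for all real $V$ satisfying \eqref{standing},
\begin{equation}\label{LTind}
\sum_j|\la_j|^\gamma\le C\int_{\R^d}V_-^{\gamma+d/2}\,.
\end{equation}
\item There is $C$ such that $|\la|^\gamma\le C\int V_-^{\gamma+d/2}$ for all
such $V$ and every non-real eigenvalue $\la$ of $H_V$.
\end{enumerate}
Under \eqref{ND}, the constant $C$ depends only on $d$, $\gamma$ and $\eta$.
\end{Theorem}

Inequality \eqref{LTind} is a consequence of a stronger statement, which adds
control of the size of the eigenvalues to the classical bound on their number.

\begin{Theorem}\label{thm:product}
Assume \eqref{ND}. There is $M=M(d,\eta)$ with the following property. Let $V$ be
real, let $0<\eps\le1$, and let $\la_1,\dots,\la_n$ be any $n$ of the eigenvalues
of $H_V$ in $\C^+$. Then $-\Delta+V-\eps V_-$ has at least $n$ negative
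eigenvalues $E_1\le E_2\le\cdots$, and
\begin{equation}\label{product}
\prod_{j=1}^n|\la_j|\le\Bigl(\frac{2M}{\eps}\Bigr)^n\prod_{j=1}^n|E_j|\,.
\end{equation}
For $J=\sgn x_1$ one may take $M=6$ in every dimension.
\end{Theorem}

\begin{Remark}
\begin{enumerate}[\upshape(i)]
\item Theorem~\ref{thm:product} limits the rate of accumulation in Behrndt's
problem. If $V_-\le C(1+|x|)^{-\beta}$ with $0<\beta<2$, the Weyl bound for
long-range potentials gives $|E_j|\le Cj^{-\sigma}$ with
$\sigma=2\beta/(d(2-\beta))$. Ordering the $\la_j$ by decreasing modulus, we get
$|\la_n|\le C(n!)^{-\sigma/n}\le C'n^{-\sigma}$. For $d=\beta=1$ this is the
exact order found by Levitin and Seri \cite{LeSe} for the shifted Coulomb
potential.
\item The proof applies unchanged to the Dirichlet realization of \eqref{HV} on
any open set.
\end{enumerate}
\end{Remark}

We turn to complex potentials. The next result is an indefinite counterpart of
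the inequality of Frank, Laptev, Lieb and Seiringer \cite{FLLS}.

\begin{Theorem}\label{thm:complex}
Assume \eqref{ND} and \eqref{standing} with $\gamma>1$. Then, for
$0<\kappa\le1$,
\begin{equation}\label{sector}
\sum_{|\im\la_j|\ge\kappa|\la_j|}|\la_j|^\gamma
\le C\kappa^{-2\gamma-d/2}\int_{\R^d}|U|^{\gamma+d/2}\,,
\end{equation}
where $C$ depends only on $d$, $\gamma$ and $\eta$.
\end{Theorem}

For the definite operator, the validity of such bounds for $\gamma<1$ is the
subject of Question~1 in \cite{CF}. For the indefinite operator the threshold
$\gamma=1$ is genuine, in sharp contrast with Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:example}
Let $d=1$, $J=\sgn x$, $N\in\mathbb N$ and $0<\kappa\le1$. Let $\la_j\in\C^+$ be
distinct points with $\im\la_j\ge\kappa|\la_j|$ and $\sum_j|\la_j|<\infty$. Then
there is a complex potential with $|V(x)|\le C(1+|x|)^{-N}$ such that every
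$\la_j$ is an eigenvalue of $H_V$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}[\upshape(i)]
\item Take $N\ge2$ and $\la_j=i/(j\log^2(j+1))$. Then $V\in L^p$ for all
$p\ge1$, but the left side of \eqref{sector} is infinite for every $\gamma<1$.
\item By \eqref{CIsum}, the summability of the $\la_j$ is also necessary. So for
sequences in a sector, \eqref{CIsum} is the only obstruction to being eigenvalues
of an integrable potential.
\item We do not decide whether \eqref{sector} holds for $\gamma=1$, or for
$\gamma<1$ when $d\ge2$. We do not claim that our constants, or the power of
$\kappa$ in \eqref{sector}, are optimal.
\end{enumerate}
\end{Remark}

Our last result concerns complex potentials and eigenvalues close to the real
axis. It carries the enclosures of \cite[Thms.~1 and 2]{CI}, apart from their
explicit constants, to higher dimensions. The exponents are those of Frank's
bounds \cite{Fr1,Fr3} for the definite operator.

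\begin{Theorem}\label{thm:enclosure}
Let $d\ge2$, $J=\sgn x_1$, $\gamma>0$ and $V\in L^{\gamma+d/2}(\R^d;\C)$. Every
non-real eigenvalue $\la$ of $H_V$ satisfies
\[
|\la|^{\min(\gamma,1/2)}\,|\im\la|^{(\gamma-1/2)_+}
\le C_{\gamma,d}\int_{\R^d}|V|^{\gamma+d/2}\,.
\]
\end{Theorem}

The operator is defined in Section~\ref{sec:def}. Section~\ref{sec:free} turns
\eqref{ND} into a multiplier inequality and derives resolvent bounds.
Section~\ref{sec:count} contains two counting principles, an algebraic one for
real potentials and a potential-theoretic one for complex potentials. The
theorems are proved in Section~\ref{sec:proofs}.

\section{Definition of the operator}\label{sec:def}
\noindent
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\R^d)$. On $\D:=\{f\in H^1(\R^d):V_0^{1/2}f\in L^2\}$ consider the forms
\[
\ft_0[f]:=\|\nabla f\|^2+\int V_0|f|^2,\qquad
\ft[f]:=\ft_0[f]+\int U|f|^2\,.
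\]
The form $\ft_0$ is closed and non-negative. By \eqref{range} and Sobolev's
inequality, $U$ is form compact with respect to it. Let $T_0$ and $T$ be the
operators associated with $\ft_0$ and $\ft$; we use the same letters for their
extensions to maps $\D\to\D^*$. We set $H_V:=JT$ on the domain of $T$, so that
\begin{equation}\label{weak}
\ft[f,g]=(JH_Vf,g),\qquad f\in\operatorname{dom}T,\ g\in\D\,.
\end{equation}
The algebraic multiplicity of an eigenvalue is the dimension of its root
subspace. The Jordan chains of $H_V$ are those of the pencil $T-zJ:\D\to\D^*$.

Complex conjugation maps $H_V$ to $H_{\overline V}$, so it suffices to treat
eigenvalues in $\C^+$. Replacing $J$, $V$, $\la$ by $J(x_0+r\,\cdot)$,
$r^2V(x_0+r\,\cdot)$, $r^2\la$ changes neither \eqref{ND} nor any of the
inequalities in Theorems~\ref{thm:main}, \ref{thm:product}, \ref{thm:complex} and
\ref{thm:enclosure}.

\section{A multiplier inequality and the free resolvent}\label{sec:free}

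\subsection{The multiplier}
Testing the equation against a Lipschitz substitute for $J$ is a familiar way to
bound a single eigenvalue \cite{BCPQ,BST2}. We need a scale-invariant version.

\begin{Lemma}\label{lem:mult}
Assume \eqref{ND}. There is $M=M(d,\eta)\ge1$ such that for each
$0\ne f\in H^1(\R^d)$ there is a Lipschitz multiple $g$ of $f$ with
\begin{equation}\label{mult}
(Jf,g)=\|f\|^2,\qquad |g|\le M|f|,\qquad \|\nabla g\|\le M\|\nabla f\|\,.
\end{equation}
For $J=\sgn x_1$ one may take $M=6$.
\end{Lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $\ell$ and choose $Q'\subset Q$ as in
\eqref{ND}. On $Q$ put
\[
\theta(x):=\pm\min\Bigl\{1,\frac{4d}{\eta\ell}
\operatorname{dist}(x,\R^d\setminus Q')\Bigr\},
\]
with the sign of $\int_{Q'}J$. The part of $Q'$ where $|\theta|<1$ has measure at
most $\eta|Q|/2$, so $\int_QJ\theta\ge\eta|Q|/2$. The $L^1$ Poincar\'e inequality
for $|f|^2$ on each $Q$ gives
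\[
\int J\theta|f|^2\ge\frac\eta2\|f\|^2-C_d\,\ell\,\|f\|\|\nabla f\|\,.
\]
With $\ell=\eta\|f\|/(4C_d\|\nabla f\|)$ we get
$(Jf,\theta f)\ge\frac\eta4\|f\|^2$ and
$\|f\nabla\theta\|\le16dC_d\eta^{-2}\|\nabla f\|$. Hence $g=c\,\theta f$
satisfies \eqref{mult} for a suitable $0<c\le4/\eta$.

If $J=\sgn x_1$, take $\theta=J\,(1-e^{-|x_1|/\ell})$ with
$\ell=\|f\|/(4\|\partial_1f\|)$. Since
$\int|f(x_1,x')|^2\,\rd x'\le\|f\|\|\partial_1f\|$ for all $x_1$, we have
$(Jf,\theta f)\ge\frac12\|f\|^2$ and $\|f\nabla\theta\|\le2\|\partial_1f\|$.
Thus $c\le2$ and $M=6$ is admissible.
\end{proof}

\subsection{Resolvent bounds}
Let $P_z:=T_0-zJ:\D\to\D^*$.

\begin{Lemma}\label{lem:res}
Assume \eqref{ND}. For non-real $z$ the map $P_z$ is bijective, and
\begin{equation}\label{res}
\bigl\|(T_0+|z|)^{1/2}P_z^{-1}(T_0+|z|)^{1/2}\bigr\|
\le5M\frac{|z|}{|\im z|}\,.
\end{equation}
\end{Lemma}

\begin{proof}
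Equip $\D$ with the norm $\|f\|_z^2=\ft_0[f]+|z|\|f\|^2$, and let $h$ be the dual
norm of $P_zf$. Testing with $f$ and taking imaginary parts gives
$|\im z||(Jf,f)|\le h\|f\|_z$. Therefore
$\ft_0[f]\le2|z||\im z|^{-1}h\|f\|_z$. Testing with $g$ from
Lemma~\ref{lem:mult} gives $|z|\|f\|^2\le M\ft_0[f]+Mh\|f\|_z$. Together these
yield $\|f\|_z\le5M|z||\im z|^{-1}h$. The adjoint $P_{\bar z}$ obeys the same
bound, and the claim follows.
\end{proof}

For $d\ge2$, $d/2<q\le(d+1)/2$ and $1/p-1/p'=1/q$, the uniform Sobolev inequality
of Kenig, Ruiz and Sogge (\cite{KRS}; see \cite{Fr1} for $d=2$) states that
\begin{equation}\label{KRS}
\|(-\Delta-\zeta)^{-1}\|_{L^p\to L^{p'}}\le C,\qquad
|\zeta|=1,\ \zeta\notin\R\,.
\end{equation}

\begin{Lemma}\label{lem:flat}
Let $d\ge2$, $J=\sgn x_1$, $V_0=0$, $q>d/2$ and $1/p-1/p'=1/q$. For $z\in\C^+$
with $|z|=1$,
\[
\|P_z^{-1}\|_{L^p\to L^{p'}}\le C(\im z)^{-(1-\frac{d+1}{2q})_+}\,.
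\]
\end{Lemma}

\begin{proof}
By \eqref{res}, $\|P_z^{-1}\|_{L^2\to L^2}\le C/\im z$. By interpolation we may
therefore assume $q\le(d+1)/2$.

For $f\in C_c^\infty$ let $R^Df$ solve $(-\Delta\mp z)u=f$ in the half-spaces
$\pm x_1>0$ with Dirichlet conditions. Let $\Gamma f$ be the jump of
$\partial_1R^Df$ across $x_1=0$. Take the Fourier transform in $x'$ and put
$a=\sqrt{|\xi'|^2-z}$, $b=\sqrt{|\xi'|^2+z}$, with positive real parts. With
$e=e^{-ax_1}$ for $x_1>0$ and $e=e^{bx_1}$ for $x_1<0$, one has
$\widehat{\Gamma f}=\int e\hat f\,\rd x_1$. Matching derivatives at $x_1=0$ gives
the Krein type formula
\[
\widehat{P_z^{-1}f}=\widehat{R^Df}+\frac{e}{a+b}\,\widehat{\Gamma f}\,.
\]
The arguments of $a$ and $b$ differ by at most $\pi/2$, so
$|a+b|^2\ge|a|^2+|b|^2\ge1+|\xi'|^2$. Hence, for $\phi\in C_c^\infty$,
\[
\Bigl|\int\phi\,(P_z^{-1}-R^D)f\Bigr|
\le\|\Gamma f\|_{H^{-1/2}}\|\Gamma\phi\|_{H^{-1/2}}\,.
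\]
By odd reflection, \eqref{KRS} bounds $R^D$. It remains to show that
$\|\partial_1u(0,\cdot)\|_{H^{-1/2}}\le C\|f\|_p$ when $f\in L^p\cap L^2$ is odd
in $x_1$ and $u=(-\Delta-\zeta)^{-1}f$, $\zeta=\pm z$. We split $f$ by a smooth
radial Fourier multiplier.

If $\hat f$ is supported in $|\xi|\ge2$, then
$\|u\|_{H^1}\le C\|f\|_{H^{-1}}\le C\|f\|_p$. The claim follows from Green's
formula
\[
\int_{x_1=0}\phi\,\partial_1u
=\int_{x_1>0}(f\phi+\zeta u\phi-\nabla u\cdot\nabla\phi),\qquad
\phi\in H^1\subset L^{p'}.
\]
If $\hat f$ is supported in $|\xi|\le3$, multiply the equation by
$\partial_1\bar u$ and integrate over $x_1>0$. Since $u(0,\cdot)=0$,
\[
\tfrac12\|\partial_1u(0,\cdot)\|_{L^2}^2
=\re\int_{x_1>0}(f+\zeta u)\,\partial_1\bar u
\le\|f\|_p\|\partial_1u\|_{p'}+|\im\zeta|\|u\|\|\partial_1u\|\,.
\]
Bernstein's inequality, the bound $|\im\zeta|\|u\|^2\le\|f\|_p\|u\|_{p'}$ and
\eqref{KRS} show that this is at most $C\|f\|_p^2$.
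\end{proof}

\section{Two counting principles}\label{sec:count}

\subsection{Real potentials}
Let $V$ be real and set $\fq[f]:=\|\nabla f\|^2+\int|V||f|^2$. This form is
positive definite on $\D$, and
$|\ft[f,g]|\le\fq[f]^{1/2}\fq[g]^{1/2}$. The next lemma needs no assumption on
$J$. Its first assertion is classical. The second is an inequality of Weyl's type
\cite{Weyl} between eigenvalues and singular values, with $H_V$ viewed as a map
from the energy norm to its dual.

\begin{Lemma}\label{lem:weyl}
Let $\LL\subset\operatorname{dom}T$ be an $n$-dimensional invariant subspace of
$H_V$ on which $H_V$ has eigenvalues $\la_1,\dots,\la_n\in\C^+$. Then $\ft$
vanishes on $\LL$. Moreover, there are numbers $\tau_1\ge\dots\ge\tau_n>0$ and
subspaces $\LL_j\subset\LL$ of dimension $j$ such that
$\prod_j|\la_j|\le\prod_j\tau_j$ and
\begin{equation}\label{tau}
\tau_j|(Jf,g)|\le\fq[f]^{1/2}\fq[g]^{1/2},\qquad f\in\LL_j,\ g\in\D\,.
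\end{equation}
\end{Lemma}

\begin{proof}
Let $A$ be the restriction of $H_V$ to $\LL$ and $G$ the Gram matrix of
$(J\cdot,\cdot)$ on $\LL$. Since $\ft$ is symmetric, \eqref{weak} gives
$GA=A^*G$. The spectra of $A$ and $A^*$ are disjoint, so $G=0$. By \eqref{weak}
again, $\ft=0$ on $\LL$.

For $f\in\LL$ put
\[
\fp[f]:=\sup_{0\ne g\in\D}\frac{|(Jf,g)|^2}{\fq[g]}\,.
\]
By \eqref{weak}, $\fp[Af]\le\fq[f]$. As $A$ is invertible, $\fp$ is finite on
$\LL$. It is the square of a dual Hilbert norm, hence a quadratic form, and it is
positive definite because $\D$ is dense in $L^2$. Choose a basis
$f_1,\dots,f_n$ of $\LL$ which is orthonormal for $\fp$ and orthogonal for
$\fq$, with $\tau_j^2:=\fq[f_j]$ non-increasing. Hadamard's inequality gives
\[
\prod_j|\la_j|=|\det A|\le\prod_j\fp[Af_j]^{1/2}\le\prod_j\tau_j\,.
\]
On $\LL_j:=\operatorname{span}\{f_1,\dots,f_j\}$ we have $\tau_j^2\fp\le\fq$,
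which is \eqref{tau}.
\end{proof}

\subsection{Complex potentials}
Assume \eqref{ND}, write $U=U_{1/2}|U|^{1/2}$, and consider the Birman--Schwinger
operator
\[
K_z:=|U|^{1/2}P_z^{-1}U_{1/2},\qquad z\in\C^+.
\]
It is compact and holomorphic in $z$, and $\|K_{iy}\|\to0$ as $y\to\infty$ by
\eqref{res}. The operators $T-zJ$ and $1+K_z$ are the two Schur complements of
\[
\begin{pmatrix}P_z&U_{1/2}\\-|U|^{1/2}&1\end{pmatrix},
\]
so they are holomorphically equivalent after adding invertible summands. Hence
the eigenvalues of $H_V$ in $\C^+$ are isolated, and they coincide, including
algebraic multiplicities, with the characteristic values of $1+K_z$; see
\cite[Ch.~XI]{GGK} and, for the definite case, \cite{Fr3}.

These values are usually counted as zeros of a regularized determinant
\cite{DHK,Fr3}. We use instead a subharmonic function which vanishes wherever
$K_z$ is small. Let $\mu_j(z)$ be the non-zero eigenvalues of $K_z$, with
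multiplicities.

\begin{Lemma}\label{lem:sub}
There is a subharmonic function $u$ on $\C^+$ such that
\[
\Delta u\ge2\pi\sum_{\la_j\in\C^+}\delta_{\la_j},\qquad
u(z)\le2\sum_j\log_+(4|\mu_j(z)|),
\]
and $u(z)=0$ whenever $\|K_z\|\le1/4$.
\end{Lemma}

\begin{proof}
Define $g(w):=0$ for $|w|\le1/4$ and
\[
g(w):=2\log(4|w|)+\log\Bigl|\frac{1+w}{4w+1/4}\Bigr|,\qquad |w|\ge1/4\,.
\]
The last term vanishes on $|w|=1/4$ and is negative outside. Thus $g$ is
continuous across this circle and $g\le2\log_+(4|w|)$. On the circle, the outer
radial derivative satisfies
\[
|w|\,\partial_rg=2+\re\frac{w}{1+w}-\re\frac{w}{w+1/16}
\ge2-\frac13-\frac43>0\,.
\]
Therefore $g_1(w):=g(w)-\log|1+w|$ is continuous and subharmonic on $\C$.

Put $u(z):=\sum_jg(\mu_j(z))$. Given $z_0$, choose $0<r<1/4$ such that $K_{z_0}$
has no eigenvalue of modulus $r$. Near $z_0$, the Riesz projection reduces the
part of $K_z$ with spectrum in $|w|>r$ to a holomorphic matrix function
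$\widetilde K_z$. Then
\[
u(z)=\log|\det(1+\widetilde K_z)|+\sum_{|\mu_j(z)|>r}g_1(\mu_j(z))\,.
\]
The zeros of the determinant are the $\la_j$, with multiplicities. The last sum
is continuous. It is subharmonic off a discrete set, because the eigenvalues of
$\widetilde K_z$ are locally holomorphic there. Hence it is subharmonic.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:product}}
Choose an invariant subspace $\LL$, spanned by root vectors, on which $H_V$ has
exactly the eigenvalues $\la_1,\dots,\la_n$, and apply Lemma~\ref{lem:weyl}.
Since $\ft=0$ on $\LL$, we have $\fq[f]=2\int V_-|f|^2$ there. For $f\in\LL_j$
insert the function $g$ of Lemma~\ref{lem:mult} into \eqref{tau}. As
$\fq[g]\le M^2\fq[f]$, this gives
\[
\tau_j\|f\|^2\le M\fq[f]=2M\int V_-|f|^2\,.
\]
Consequently
\[
\ft[f]-\eps\int V_-|f|^2\le-\frac{\eps\tau_j}{2M}\|f\|^2,\qquad f\in\LL_j\,.
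\]
The negative spectrum of $T-\eps V_-$ is discrete, so the min-max principle gives
$E_j\le-\eps\tau_j/(2M)$ for $j\le n$. Together with
$\prod|\la_j|\le\prod\tau_j$ this proves \eqref{product}. \qed

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}
Assume (a). Order any $n$ eigenvalues in $\C^+$ by decreasing modulus and apply
\eqref{product}, with $\eps=1$, to every initial segment. By Weyl's majorization
lemma \cite{Weyl}, the inequalities for the products imply those for the power
sums. Hence, by \eqref{LT},
\[
\sum_{j\le n}|\la_j|^\gamma\le(2M)^\gamma\sum_{j\le n}|E_j|^\gamma
\le(2M)^\gamma2^{\gamma+d/2}L_{\gamma,d}\int V_-^{\gamma+d/2}\,.
\]
The eigenvalues in the lower half-plane are the conjugates of those in $\C^+$.
This proves (b), and (b) trivially implies (c). \qed

\subsection{Proof of Theorem~\ref{thm:main}: necessity}
A sign pattern that almost cancels may still have a small bias, which could keep
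the eigenvalues real. We first remove the bias by choosing the position and the
scale.

\begin{Lemma}\label{lem:null}
If $J$ is degenerate, there are $x_n\in\R^d$ and $r_n>0$ such that
$J_n:=J(x_n+r_n\,\cdot)$ tends to $0$ weakly-$*$ in $L^\infty(\R^d)$ and
$\int J_ne^{-|x|^2}\,\rd x=0$ for all $n$.
\end{Lemma}

\begin{proof}
For $p=(x,s)\in\R^d\times(0,\infty)$ let $J_p:=J(x+2\sqrt s\,\cdot)$ and
\[
u(p):=(e^{s\Delta}J)(x)=\pi^{-d/2}\int J_p\,e^{-|y|^2}\,\rd y,\qquad
\sigma(p):=\max_{|y-x|\le\sqrt s}|u(y,s/2)|\,.
\]
Call a sequence $p_n$ \emph{null} if $J_{p_n}\to0$ weakly-$*$. We must find a
null sequence of zeros of $u$.

Null sequences exist. Indeed, there are cubes $Q_n$ with
$|\int_{Q'}J|\le|Q_n|/n$ for all cubes $Q'\subset Q_n$. Let $p_n=(x,s)$, where
$x$ is the centre of $Q_n$ and $(2\sqrt s)^d=|Q_n|/\sqrt n$. Then the integral of
$J_{p_n}$ over any fixed cube is eventually at most $n^{-1/2}$ in modulus.

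A sequence is null if and only if $\sigma(p_n)\to0$. One direction is clear. For
the other, the heat extension of any weak-$*$ limit point of $J_{p_n}$ vanishes
on a ball at a positive time. It then vanishes everywhere at that time, by
analyticity, so the limit point is zero. Note also that a null sequence stays
null if each $p_n$ is moved within the box
\[
B(p):=\{(y,s'):|y-x|\le2\sqrt s,\ s/4\le s'\le2s\}\,.
\]

Suppose that there is no null sequence of zeros. By the last paragraph, there is
$0<\delta<1$ such that $u$ has no zero in $B(p)$ whenever $\sigma(p)\le\delta$.
For such $p$ the parabolic Harnack inequality gives $\sigma(p)\le C|u(p)|$. Let
$\Omega:=\{\sigma<\delta\}$ and $c:=\delta/(2C)$. Then $|u|$ solves the heat
equation in $\Omega$, and $|u|\ge2c$ at the boundary points of $\Omega$ with
$s>0$. So the function $v$ equal to $(c-|u|)_+$ in $\Omega$ and to $0$ elsewhere
is a bounded continuous subsolution.

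For almost every $x$ we have $|u(x,s)|\to|J(x)|=1$ as $s\to0$. Hence
$(x,s)\notin\Omega$ and $v(x,s)=0$ for small $s$. The maximum principle and
dominated convergence give
\[
v(\cdot,s)\le e^{(s-s')\Delta}v(\cdot,s')\to0\qquad\text{as }s'\to0\,.
\]
Thus $|u|\ge c$ in $\Omega$. But a null sequence eventually lies in $\Omega$ and
has $u(p_n)\to0$, a contradiction.
\end{proof}

Now let $J$ be degenerate, take $J_n$ from Lemma~\ref{lem:null}, and fix $R>0$.
The oscillator $S:=-\Delta+|x|^2-d$ has spectrum $\{0,2,4,\dots\}$ and simple
ground state $e^{-|x|^2/2}$. Since $(S+1)^{-1/2}$ is compact,
\[
\|(S+1)^{-1/2}J_n(S+1)^{-1/2}\|\to0\,.
\]
Fix $n$ so large that this norm is less than $1/(6R)$. For $|\la|\le2R$ the unit
circle then lies in the resolvent set of $S-\la J_n$. So this operator has
exactly one eigenvalue $E(\la)$ in the unit disc. The function $E$ is holomorphic
and real on the real axis, and
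$E'(0)=-\pi^{-d/2}\int J_ne^{-|x|^2}\,\rd x=0$. Therefore
\[
\int_0^\pi\im E(Re^{i\vartheta})\sin\vartheta\,\rd\vartheta
=\frac\pi2RE'(0)=0\,.
\]
Hence $E(\la)$ is real for some $\la\in\C^+$ with $|\la|=R$. This $\la$ is an
eigenvalue of $J_n(-\Delta+V)$ for the real potential $V=|x|^2-d-E(\la)$, and
\[
\int V_-^{\gamma+d/2}\le\int(d+1-|x|^2)_+^{\gamma+d/2}\,\rd x\,.
\]
The right side does not depend on $R$. By the invariance noted in
Section~\ref{sec:def}, (c) fails for $J$. \qed

\subsection{Proof of Theorem~\ref{thm:complex}}
Let $q=\gamma+d/2$ and put
\[
\vartheta_0:=\kappa\min\bigl\{\tfrac12,\tfrac\pi2(1-\tfrac1\gamma)\bigr\},\qquad
\nu:=\frac{\pi}{\pi-2\vartheta_0}\le\gamma,\qquad
\Sigma:=\{\vartheta_0<\arg z<\pi-\vartheta_0\}\,.
\]
For $z\in\Sigma$ and $r=|z|$, Lemma~\ref{lem:res} gives $K_z=X_rB_zX_r^*\sgn U$
with $X_r:=|U|^{1/2}(T_0+r)^{-1/2}$ and $\|B_z\|\le b:=C/\kappa$. Since
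$V_0\ge0$, the squared singular values of $X_r$ are at most the eigenvalues
$\beta_j(r)$ of $|U|^{1/2}(-\Delta+r)^{-1}|U|^{1/2}$.

Let $\mathcal N(r,W)$ be the number of eigenvalues of $-\Delta-W$ below $-r$. By
the Weyl--Horn inequalities and the self-adjoint Birman--Schwinger principle, the
function $u$ of Lemma~\ref{lem:sub} satisfies
\[
u(z)\le\bar u(r):=2\sum_j\log_+(4b\beta_j(r))
=2\int_1^\infty\mathcal N\bigl(r,4b|U|/s\bigr)\frac{\rd s}s,\qquad z\in\Sigma\,.
\]
The function $\bar u$ is non-increasing, and \eqref{LT} yields
\begin{equation}\label{ubar}
\int_0^\infty\bar u(r)\,r^{\gamma-1}\,\rd r\le C\kappa^{-q}\int|U|^q\,.
\end{equation}
Moreover, $u(z)=0$ for all large $z\in\Sigma$.

The function $h(z):=|z|^\nu\sin(\nu(\arg z-\vartheta_0))$ is positive and
harmonic in $\Sigma$ and vanishes on $\partial\Sigma$. Let $G$ be smooth and
convex on $[0,\infty)$, zero near $0$, with $0\le G(t)\le t^{\gamma/\nu}$. Put
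$\Phi:=G(h)$ in $\Sigma$ and $\Phi:=0$ elsewhere. Then $\Phi$ is smooth and
subharmonic on $\C$, its support lies in $\Sigma$, and
$0\le\Phi\le|z|^\gamma$. Testing against a cutoff function shows that
$\int_{|z|<r}\Delta\Phi\le Cr^\gamma$. Since $u$ vanishes far out in $\Sigma$, we
may use $\Phi$ as a test function in Lemma~\ref{lem:sub}:
\[
2\pi\sum_j\Phi(\la_j)\le\int u\,\Delta\Phi
\le C\sum_{m\in\mathbb Z}\bar u(2^m)2^{m\gamma}
\le C\int_0^\infty\bar u(r)\,r^{\gamma-1}\,\rd r\,.
\]
Let $G(t)$ tend to $t^{\gamma/\nu}$ and use Fatou's lemma. If
$\im\la\ge\kappa|\la|$, then $h(\la)\ge\kappa|\la|^\nu/4$, so
$h(\la)^{\gamma/\nu}\ge(\kappa/4)^\gamma|\la|^\gamma$. With \eqref{ubar} this
proves \eqref{sector}. \qed

\subsection{Proof of Theorem~\ref{thm:example}}
We may assume $N\ge3$. Write $\la=k^2$ with $k$ in the quadrant
$\Ss:=\{\re k>0,\ \im k>0\}$, and let $\omega:=e^{i\pi/4}$. The free decaying
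solutions are $e^{kx}$ on the left and $e^{ikx}$ on the right. If we imposed the
interface conditions $\psi(0+)=\omega^{-1}\psi(0-)$ and
$\psi'(0+)=\omega\psi'(0-)$, they would match for \emph{every} $k\in\Ss$. We
imitate this interaction by a narrow potential, as in \cite{GH}, and cancel the
error at the points $k_j:=\sqrt{\la_j}$ by small tails. Rapidly decaying complex
potentials with infinitely many eigenvalues were first constructed, for the
definite operator, by Pavlov \cite{Pav}.

The tails come from Simon's $A$-equation \cite{Sim}, which we solve for small
complex data.

\begin{Lemma}\label{lem:inverse}
Let $A$ be continuous on $[0,\infty)$ with $\sup_s(1+s)^N|A(s)|$ sufficiently
small. There is a continuous function $w_A$ with $|w_A(x)|\le(1+x)^{-N}$ such
that, for every $k\in\C^+$, the equation $-\psi''+w_A\psi=k^2\psi$ has a solution
in $L^2(0,\infty)$ with
\[
\psi(0)=1,\qquad\psi'(0)=ik-\int_0^\infty A(s)e^{2iks}\,\rd s\,.
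\]
\end{Lemma}

\begin{proof}
For $x,s\ge0$ consider the equation
\[
F(x,s)=A(x+s)+\int_0^x(F*F)(y,x+s-y)\,\rd y\,,
\]
where $*$ is convolution on $[0,\infty)$ in the second variable. If $|F_1|$ and
$|F_2|$ are bounded by $(1+x+s)^{-N}$, then
\[
|(F_1*F_2)(y,t)|\le2^{N+1}(1+y+t)^{-N}(1+y)^{1-N}.
\]
So the quadratic term is bounded in the norm $\sup(1+x+s)^N|F|$, and the
contraction principle gives a small continuous solution. Put $w_A(x):=F(x,0)$ and
$\widehat F(x):=\int_0^\infty F(x,s)e^{2iks}\,\rd s$. Differentiating
$e^{2ikx}\widehat F(x)=\int_x^\infty F(x,y-x)e^{2iky}\,\rd y$ gives
\[
\widehat F'+2ik\widehat F=-w_A+\widehat F^{\,2}.
\]
Thus $m:=ik-\widehat F$ satisfies $m'+m^2=w_A-k^2$. As $\widehat F$ is
integrable, $\psi(x):=\exp\int_0^xm$ is the required solution.
\end{proof}

Let $\mathcal X$ be the Banach space of pairs $(A,B)$ of continuous functions on
$[0,\infty)$ such that $(1+s)^NA$ and $(1+s)^NB$ belong to $L^2\cap L^\infty$.
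For such a pair put
\[
a(k):=\int_0^\infty A(s)e^{2iks}\,\rd s,\qquad
b(k):=\int_0^\infty B(s)e^{-2ks}\,\rd s\,.
\]
These functions are holomorphic in $\Ss$. Their derivatives up to order $N-1$ are
bounded and continuous on $\overline\Ss$. Their $N$th derivatives are square
integrable on both boundary rays, because the Fourier and Laplace transforms are
bounded on $L^2$. All these norms are controlled by $\|(A,B)\|_{\mathcal X}$.

For a function $g$ on $\overline\Ss$, let $[g]$ be the sum of the norms of $g(t)$
and $g(it)$ in $H^N(0,\infty)\cap W^{N,1}(0,\infty)$.

\begin{Lemma}\label{lem:split}
Let $g\in C^{N-1}(\overline\Ss)$ be holomorphic in $\Ss$, with $g=O(|k|^{-2})$ at
infinity and $[g]<\infty$. There is $(A,B)\in\mathcal X$, depending linearly on
$g$, such that $g=a+ib$ and $\|(A,B)\|_{\mathcal X}\le C[g]$.
\end{Lemma}

\begin{proof}
The functions $(1-ik)^{-l-2}$, $0\le l<N$, are of the form $a(k)$ with $A$ a
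multiple of $s^{l+1}e^{-2s}$. Their jets of order $N-1$ at $0$ span all such
jets. Subtracting a combination of them, with coefficients $O([g])$, we may
assume that $g^{(l)}(0)=0$ for $l<N$. Cauchy's formula in $\Ss$ then gives
$g=a+ib$ with
\[
A(s)=\frac1\pi\int_0^\infty g(t)e^{-2its}\,\rd t,\qquad
iB(s)=\frac1\pi\int_0^\infty g(it)e^{2its}\,\rd t\,.
\]
Extended by zero, $g(t)$ and $g(it)$ lie in $H^N(\R)\cap W^{N,1}(\R)$. This gives
the bound.
\end{proof}

\emph{Step 1: a cutoff equal to one at the $k_j$.}
The Blaschke product $\Pi(\la):=\prod_j(\la-\la_j)/(\la-\bar\la_j)$ is
holomorphic near every non-zero point of $\overline{\C^+}$ and at infinity, where
it equals $1$. If $\im\la\ge0$, then $|\la-\bar\la_j|\ge\kappa|\la|$. If in
addition $0<|\la|\le1$ and $|\la'-\la|\le\kappa|\la|^2/2$, then
\[
\Bigl|\frac{\la'-\la_j}{\la'-\bar\la_j}\Bigr|^2
=1-\frac{4\im\la'\,\im\la_j}{|\la'-\bar\la_j|^2}
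\le1+\frac{8\im\la_j}{\kappa}\,.
\]
So $\Pi$ is uniformly bounded on these discs. By Cauchy's estimates,
$|\partial_k^l\,\Pi(k^2)|\le C_l|k|^{-3l}$ for $k\in\overline\Ss$,
$0<|k|\le1$. Hence
\[
\Psi(k):=\Bigl(1-\Bigl(\frac k{k+1}\Bigr)^{3N+1}\Pi(k^2)\Bigr)^4
\]
is holomorphic in $\Ss$, belongs to $C^N(\overline\Ss)$, and satisfies
\begin{equation}\label{Psi}
\Psi(k_j)=1,\qquad|\Psi^{(l)}(k)|\le C(1+|k|)^{-4}\quad(l\le N)\,.
\end{equation}

\emph{Step 2: the matching condition.}
Choose a smooth function $\phi$ without zeros on $[0,1]$, equal to $1$ near $0$
and to $\omega^{-1}$ near $1$, and put $W:=\phi''/\phi$. Let $Y(\zeta)$ be the
transfer matrix of $-\psi''+W\psi=\zeta\psi$ from $0$ to $1$, acting on
$(\psi,\psi')$. It is entire with determinant one, and
$\|Y(k^2)\|\le C(1+|k|)e^{|k|}$. Since $\phi$ solves the equation for $\zeta=0$,
we have $Y_{11}(0)=\omega^{-1}$, $Y_{21}(0)=0$ and $Y_{22}(0)=\omega$. Therefore
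$Z(k):=\omega e^{-2(1-i)k}Y(k^2)$ has bounded derivatives of all orders on
$\overline\Ss$, and
\begin{equation}\label{Z}
Z_{11}(0)=1,\qquad Z_{22}(0)=i,\qquad Z_{21}(0)=Z_{21}'(0)=0\,.
\end{equation}
For $0<\eps<1$ and small $(A,B)\in\mathcal X$ define
\[
V(x):=\begin{cases}
w_B(-x),&x<0,\\
\eps^{-2}W(x/\eps),&0\le x\le\eps,\\
w_A(x-\eps),&x>\eps.
\end{cases}
\]
This potential has the required decay. Apply Lemma~\ref{lem:inverse} with $ik$ in
place of $k$. It shows that $-\psi''+V\psi=k^2J\psi$ has a solution which is
square integrable at $-\infty$, with $\psi(0)=1$ and $\psi'(0)=k+b(k)$. This
solution is also square integrable at $+\infty$ if
$\psi'(\eps)=(ik-a(k))\psi(\eps)$, that is, if
\[
\eps^{-1}Z_{21}+Z_{22}(k+b)-(ik-a)\bigl(Z_{11}+\eps Z_{12}(k+b)\bigr)=0\,,
\]
where $Z$ is evaluated at $\eps k$. We rewrite this as
\begin{equation}\label{match}
a+ib+p_0+p_1a+p_2b+p_3ab=0\,,
\end{equation}
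with
\begin{gather*}
p_0=\eps^{-1}Z_{21}+k(Z_{22}-iZ_{11})-i\eps k^2Z_{12},\qquad p_3=\eps Z_{12},\\
p_1=Z_{11}-1+\eps kZ_{12},\qquad p_2=Z_{22}-i-i\eps kZ_{12}\,.
\end{gather*}
By \eqref{Z} and Taylor's formula,
\begin{equation}\label{pj}
|\partial_k^lp_m(k)|\le C_l\,\eps\,(1+|k|)^2,\qquad
k\in\overline\Ss,\quad l\ge0,\quad 0\le m\le3\,.
\end{equation}

\emph{Step 3: a fixed point.}
For $(A,B)$ in the unit ball of $\mathcal X$ let
\[
g:=-\Psi\cdot(p_0+p_1a+p_2b+p_3ab)\,.
\]
By \eqref{Psi} and \eqref{pj}, the derivatives of $\Psi p_m$ up to order $N$ are
$O(\eps(1+|k|)^{-2})$. So $g$ satisfies the hypotheses of Lemma~\ref{lem:split}
with $[g]\le C\eps$. In the same way, the map $(A,B)\mapsto g$ has Lipschitz
constant $C\eps$ with respect to $[\,\cdot\,]$. For small $\eps$, its composition
with the map of Lemma~\ref{lem:split} is a contraction of the unit ball. The
fixed point has norm $O(\eps)$, so Lemma~\ref{lem:inverse} applies to it, and it
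satisfies $a+ib=g$ in $\Ss$. At $k=k_j$ we have $\Psi=1$, and this identity
becomes \eqref{match}. Hence every $\la_j=k_j^2$ is an eigenvalue of $H_V$. \qed

\subsection{Proof of Theorem~\ref{thm:enclosure}}
We may assume that $\la\in\C^+$ and, by scaling, that $|\la|=1$. Take $V_0=0$,
$U=V$ and $q=\gamma+d/2$. Then $-1$ is an eigenvalue of $K_\la$. H\"older's
inequality and Lemma~\ref{lem:flat} give
\[
1\le\|K_\la\|\le C\|V\|_q\,(\im\la)^{-(\gamma-1/2)_+/q}\,.
\]
Raising this to the power $q$ proves the theorem. \qed

{\small
\begin{thebibliography}{99}
\bibitem{AAD} A.~A. Abramov, A. Aslanyan, E.~B. Davies, Bounds on complex
eigenvalues and resonances, \emph{J. Phys. A} 34 (2001), 57--72.
\bibitem{Beh} J. Behrndt, An open problem: accumulation of nonreal eigenvalues of
indefinite Sturm--Liouville operators, \emph{Integral Equations Operator Theory}
77 (2013), 299--301.
\bibitem{BCPQ} J. Behrndt, S. Chen, F. Philipp, J. Qi, Estimates on the non-real
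eigenvalues of regular indefinite Sturm--Liouville problems, \emph{Proc. Roy.
Soc. Edinburgh Sect. A} 144 (2014), 1113--1126.
\bibitem{BKT} J. Behrndt, Q. Katatbeh, C. Trunk, Non-real eigenvalues of singular
indefinite Sturm--Liouville operators, \emph{Proc. Amer. Math. Soc.} 137 (2009),
3797--3806.
\bibitem{BPT} J. Behrndt, F. Philipp, C. Trunk, Bounds on the non-real spectrum
of differential operators with indefinite weights, \emph{Math. Ann.} 357 (2013),
185--213.
\bibitem{BPT2} J. Behrndt, F. Philipp, C. Trunk, On non-negative operators in
Krein spaces and their perturbations, arXiv:2603.28403.
\bibitem{BST1} J. Behrndt, P. Schmitz, C. Trunk, Spectral bounds for singular
indefinite Sturm--Liouville operators with $L^1$-potentials, \emph{Proc. Amer.
Math. Soc.} 146 (2018), 3935--3942.
\bibitem{BST2} J. Behrndt, P. Schmitz, C. Trunk, Spectral bounds for indefinite
singular Sturm--Liouville operators with uniformly locally integrable potentials,
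\emph{J. Differential Equations} 267 (2019), 468--493.
\bibitem{BC} S. B\"ogli, J.-C. Cuenin, Counterexample to the Laptev--Safronov
conjecture, \emph{Comm. Math. Phys.} 398 (2023), 1349--1370.
\bibitem{CF} J.-C. Cuenin, R.~L. Frank, Open problem: Violation of locality for
Schr\"odinger operators with complex potentials, arXiv:2409.11285.
\bibitem{CI} J.-C. Cuenin, O.~O. Ibrogimov, Sharp spectral bounds for complex
perturbations of the indefinite Laplacian, arXiv:2004.10471.
\bibitem{CL} B. \'Curgus, H. Langer, A Kre\u{\i}n space approach to symmetric
ordinary differential operators with an indefinite weight function,
\emph{J. Differential Equations} 79 (1989), 31--61.
\bibitem{DHK} M. Demuth, M. Hansmann, G. Katriel, On the discrete spectrum of
non-selfadjoint operators, \emph{J. Funct. Anal.} 257 (2009), 2742--2759.
\bibitem{Fr1} R.~L. Frank, Eigenvalue bounds for Schr\"odinger operators with
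complex potentials, \emph{Bull. Lond. Math. Soc.} 43 (2011), 745--750.
\bibitem{Fr3} R.~L. Frank, Eigenvalue bounds for Schr\"odinger operators with
complex potentials. III, \emph{Trans. Amer. Math. Soc.} 370 (2018), 219--240.
\bibitem{FLLS} R.~L. Frank, A. Laptev, E.~H. Lieb, R. Seiringer, Lieb--Thirring
inequalities for Schr\"odinger operators with complex-valued potentials,
\emph{Lett. Math. Phys.} 77 (2006), 309--316.
\bibitem{FLW} R.~L. Frank, A. Laptev, T. Weidl, \emph{Schr\"odinger Operators:
Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.
\bibitem{GGK} I. Gohberg, S. Goldberg, M.~A. Kaashoek, \emph{Classes of Linear
Operators, Vol.~I}, Birkh\"auser, 1990.
\bibitem{GH} Yu.~D. Golovaty, R.~O. Hryniv, On norm resolvent convergence of
Schr\"odinger operators with $\delta'$-like potentials, \emph{J. Phys. A} 43
(2010), 155204.
\bibitem{KRS} C.~E. Kenig, A. Ruiz, C.~D. Sogge, Uniform Sobolev inequalities and
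unique continuation for second order constant coefficient differential operators,
\emph{Duke Math. J.} 55 (1987), 329--347.
\bibitem{LS} A. Laptev, O. Safronov, Eigenvalue estimates for Schr\"odinger
operators with complex potentials, \emph{Comm. Math. Phys.} 292 (2009), 29--54.
\bibitem{LeSe} M. Levitin, M. Seri, Accumulation of complex eigenvalues of an
indefinite Sturm--Liouville operator with a shifted Coulomb potential,
\emph{Oper. Matrices} 10 (2016), 223--245.
\bibitem{Pav} B.~S. Pavlov, The nonself-adjoint Schr\"odinger operator. II, in
\emph{Topics in Mathematical Physics}, Vol.~2, Consultants Bureau, 1968.
\bibitem{Phi} F. Philipp, Relatively bounded perturbations of $J$-non-negative
operators, \emph{Complex Anal. Oper. Theory} 17 (2023).
\bibitem{Sim} B. Simon, A new approach to inverse spectral theory,
I.~Fundamental formalism, \emph{Ann. of Math.} 150 (1999), 1029--1057.
\bibitem{Weyl} H. Weyl, Inequalities between the two kinds of eigenvalues of a
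linear transformation, \emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 408--411.
\end{thebibliography}
}
\end{document}
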